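\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{notas}[theo]{Notations}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cores}{Cores}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\Zhat}{\widehat{\mathbf Z}}
\newcommand{\nr}{_{\mathrm{nr}}}
\newcommand{\perm}{_{\mathrm p}}
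\newcommand{\negl}{_{\mathrm n}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Unramified cohomology and Vandermonde determinants]
{Unramified cohomology of degree $3$\\ and Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act linearly and faithfully on a complex vector
space $W$. Peyre expressed the odd part of the third unramified
cohomology group of $\CC(W)^G$ by means of the cohomology of $G$. We give
a short proof of his formula. In its main step, a Vandermonde determinant
replaces arbitrary cycles of codimension two by linear subspaces. The
proof also shows that the defect of the formula at the prime $2$ is
killed by $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a finite group $G$ and a faithful complex representation $W$ of
$G$, Noether's problem asks whether $K=\CC(W)^G$ is purely transcendental
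over $\CC$. If it is, the unramified cohomology of $K$ vanishes in positive
degrees. One would therefore like to read this cohomology from the group
$G$ alone.

In degree two, Saltman \cite{saltman:noether} found in this way the first
counterexamples over $\CC$, and Bogomolov \cite{bogomolov} identified the
unramified Brauer group of $K$ with the group of classes in $H^2(G,\QZ)$
which vanish on all bicyclic subgroups. The invariants of higher degree
are due to Colliot-Th\'el\`ene and Ojanguren \cite{cto}. In degree three,
Saltman \cite{saltman:negligible} showed that every unramified class is
inflated from $G$, and Peyre \cite{peyre:noether} obtained the formula
\[
\bigl(H^3\nr(G,\QZ)/H^3\perm(G,\QZ)\bigr)\otimes\ZZ[1/2]
\xrightarrow{\ \sim\ }H^3\nr(K,\QZ)\otimes\ZZ[1/2].
\]
Here $H^3\nr(G,\QZ)$ is defined by residue maps in group cohomology, and
$H^3\perm(G,\QZ)$ is Saltman's group of permutation negligible classes.

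The hard part is the kernel of inflation. Peyre identifies it with the
Chow group $\CH^2BG$, using the Bloch--Ogus spectral sequence,
$\mathscr K_2$-cohomology and the Merkurjev--Suslin theorem. This group
is generated by Chern classes. He then computes them with Brauer's
induction theorem, the formula of Fulton and MacPherson \cite{fm} for the
Chern classes of an induced representation, and an induction on the index
of a subgroup. Kahn and Nguyen \cite{kn} later extended the residue maps
to arbitrary cycle modules and recovered Peyre's theorem in that setting.

The purpose of this text is to prove the formula with much lighter
means: Gysin sequences, Kummer theory, Hilbert's syzygy theorem and the
identity $c_2(\mathscr O_Z)=-[Z]$ for a subvariety $Z$ of codimension two.
The main point is the following. One may assume that $G$ is a $p$-group,
so that its irreducible representations are monomial. If such a
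representation $V$ has coordinates $x_1,\dots,x_n$, the maps
\[
(x_1,\dots,x_n)\longmapsto(x_1^{1+k|G|},\dots,x_n^{1+k|G|}),
\qquad 0\leq k\leq n-2,
\]
are equivariant, and they are linearly independent away from finitely
many \emph{linear} subspaces of codimension two. Hence $c_2(V)$ is a
combination of corestrictions of second Chern classes of representations
of dimension two. If $p$ is odd, these representations split, and the
classes obtained are permutation negligible. If $p=2$, they split on a
subgroup of index at most two.

Several ingredients have precedents. Schreieder \cite[\S3]{schreieder}
showed that Gysin sequences and Kummer theory can replace the theorems of
Bloch--Ogus and Merkurjev--Suslin in degree three, and proposition
\ref{prop:cycles} is his argument. The cone in lemma \ref{lemma:cone} is
the usual device of moving lemmas. The statement of lemma
\ref{lemma:syzygy} is in \cite[appendix C]{eklv} and
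\cite[\S3]{totaro:chow}. Totaro has also observed that Chern classes are
combinations of transferred Euler classes (\cite[\S4]{totaro:chow}, see
also \cite[chapter 11]{totaro:book}), and the maps displayed above are
classical invariant vector fields of the monomial reflection groups
\cite[chapter 6]{ot}. We have not seen them used for this purpose. Our
treatment of residues is a shortened form of the arguments of
\cite{peyre:noether} and \cite{kn}. No result of the papers quoted in
this paragraph is used without proof.

Section \ref{section:definitions} contains the definitions. The theorem is
stated in section \ref{section:result} and proved in section
\ref{section:proof}. Section \ref{section:two} adds a complement on the
prime $2$.

\section{Definitions}
\label{section:definitions}

\begin{notas}
\label{notas:fields}
All fields contain $\CC$. We identify $\QZ$ with the group of roots of unity
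by $x\mapsto e^{2\pi ix}$ and omit Tate twists. The absolute Galois group of
a field $F$ is denoted by $\Gamma_F$. If $F$ is finitely generated over
$\CC$, then $H^3\nr(F,\QZ)$ is the intersection of the kernels of the residue
maps
\[
\partial_A:H^3(F,\QZ)\to H^2(\kappa_A,\QZ),
\]
where $A\supset\CC$ runs over the discrete valuation rings with fraction
field $F$, and $\kappa_A$ is the residue field of $A$. An embedding of such
fields over $\CC$ sends unramified classes to unramified classes. A purely
transcendental extension induces an injection on $H^3$ and a bijection on
$H^3\nr$ (see \cite[\S1]{cto}).

We write $\beta$ for the Bockstein map of $0\to\ZZ\to\QQ\to\QZ\to0$. For a
finite group $G$ and $i\geq1$, it is an isomorphism from $H^i(G,\QZ)$ to
$H^{i+1}(G,\ZZ)$. It sends a character $\chi\in H^1(G,\QZ)$ to $c_1(\chi)$.
\end{notas}

From now on $G$ is a finite group, $W$ is a faithful representation of
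$G$ over $\CC$, and we put $L=\CC(W)$ and $K=L^G$.

\begin{defi}
The groups of \emph{negligible} and of \emph{permutation negligible} classes
are
\begin{align*}
H^3\negl(G,\QZ)&=\Ker\bigl(\Inf:H^3(G,\QZ)\to H^3(K,\QZ)\bigr),\\
H^3\perm(G,\QZ)&=\Ker\bigl(H^3(G,\QZ)\to H^3(G,L^*)\bigr).
\end{align*}
We let $P(G)\subset H^3(G,\QZ)$ be the subgroup generated by the classes
$\Cores_H^G(\chi\cup\beta\psi)$, where $H$ is a subgroup of $G$ and
$\chi,\psi\in H^1(H,\QZ)$. Thus $\beta P(G)$ is generated by the classes
$\Cores_H^G(c_1(\chi)c_1(\psi))$.

We let $C(G)\subset H^4(G,\ZZ)$ be the subgroup generated by the classes
$\Cores_H^Gc_2(N)$, where $N$ is a representation of dimension two of a
subgroup $H$. It contains $\beta P(G)$, since
$c_2(\chi\oplus\psi)=c_1(\chi)c_1(\psi)$.
\end{defi}

\begin{defi}
Let $\Gamma$ be a profinite group. As $\Zhat$ has cohomological dimension
one, the Hochschild--Serre spectral sequence gives a map
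\[
r:H^3(\Gamma\times\Zhat,\QZ)\to H^2(\Gamma,H^1(\Zhat,\QZ))=H^2(\Gamma,\QZ),
\]
which is natural in $\Gamma$. If $H$ is a subgroup of $G$ and $g$ lies in its
centralizer $Z_G(H)$, we define
\[
\partial_{H,g}:H^3(G,\QZ)\to H^2(H,\QZ)
\]
as the pull-back along $H\times\Zhat\to G$, $(h,k)\mapsto hg^k$, followed by
$r$. The group $H^3\nr(G,\QZ)$ is the intersection of the kernels of all the
maps $\partial_{H,g}$.
\end{defi}

\begin{rem}
These are the maps of \cite{peyre:noether}. There one pulls a class back to
$H\times I$, with $I=\langle g\rangle$, subtracts its component coming from
$H^3(I,\QZ)$, passes to $H^2(H,H^1(I,\QZ))$ and evaluates at $g$. The
subtracted component vanishes on $H\times\Zhat$, because
$H^3(\Zhat,\QZ)=0$. So the two definitions agree, by naturality of the
spectral sequence for $H\times\Zhat\to H\times I$.
\end{rem}

\section{The formula in degree three}
\label{section:result}

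We shall prove Peyre's theorem in the following slightly sharper form.

\begin{theo}
\label{theo:main}
Let $G$ be a finite group, let $W$ be a faithful representation of $G$ over
$\CC$, and let $K=\CC(W)^G$.
\begin{enumerate}
\item[(i)] Every element of $H^3\nr(K,\QZ)$ is inflated from $H^3(G,\QZ)$.
\item[(ii)] One has
$2H^3\negl(G,\QZ)\subset P(G)\subset H^3\perm(G,\QZ)\subset H^3\negl(G,\QZ)$.
\item[(iii)] A class $\gamma\in H^3(G,\QZ)$ lies in $H^3\nr(G,\QZ)$ if and
only if $\Inf\gamma$ is unramified.
\end{enumerate}
Consequently inflation induces a surjection
\[
H^3\nr(G,\QZ)/H^3\perm(G,\QZ)\longrightarrow H^3\nr(K,\QZ)
\]
whose kernel is killed by $2$. It becomes an isomorphism after tensoring
with $\ZZ[1/2]$.
\end{theo}

\begin{rems}
(i) The last two sentences follow from the three assertions. By the first
and the third, $H^3\nr(G,\QZ)$ maps onto $H^3\nr(K,\QZ)$ with kernel
$H^3\negl(G,\QZ)$, and the second compares this kernel with
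$H^3\perm(G,\QZ)$. If $|G|$ is odd, the surjection is itself an isomorphism.

(ii) The same conclusion holds with $P(G)$ in place of $H^3\perm(G,\QZ)$. These
two groups are in fact equal \cite[pp.~196--197]{peyre:negligible}, but we
shall not need this.
\end{rems}

\section{Proof of the theorem}
\label{section:proof}

\subsection{Reduction to cycles of codimension two}
\label{subsection:cycles}

If $W'$ is another faithful representation, then $\CC(W\oplus W')^G$ is purely
transcendental over $\CC(W)^G$ and over $\CC(W')^G$, by the no-name lemma
\cite[\S3]{cts}. In view of \ref{notas:fields}, neither the group
$H^3\negl(G,\QZ)$ nor the validity of assertion (i) depends on $W$. In
\ref{subsection:cycles} and \ref{subsection:linear} we may therefore take
$W=\CC[G]^{\oplus3}$.

\begin{notas}
Let $U\subset W$ be the open set on which $G$ acts freely. Then $X=U/G$ is a
smooth quasi-projective variety with function field $K$. The cohomology of
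a variety will mean the singular cohomology of its complex points. The
complement of $U$ is a finite union of linear subspaces of complex
codimension at least $3$, so $U$ is $4$-connected. For every abelian group
$M$ we may thus identify
\[
H^i(X,M)=H^i(G,M)\qquad\text{for }i\leq4.
\]
In particular $H^4(X,\QQ)=0$. We use the following standard facts
(see \cite[\S19.1]{fulton} and \cite[\S3]{ct}).
\begin{enumerate}
\item[(a)] Let $Z\subset X$ be closed of codimension at least $2$. Then
$H^4_Z(X,M)$ is a direct sum of copies of $M$, indexed by the components
$Z_j$ of codimension $2$. A class in $H^4(X,\ZZ)$ which vanishes on $X-Z$ is
an integral combination of the cycle classes $[Z_j]$.
\item[(b)] For an irreducible variety $Y$, the group $H^i(\CC(Y),\QZ)$ is the
direct limit of the groups $H^i(Y',\QZ)$ over the dense Zariski open subsets
$Y'$ of $Y$. The resulting map $H^3(X,\QZ)\to H^3(K,\QZ)$ is the inflation.
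\item[(c)] Let $D\subset X$ be a reduced divisor and let $Z$ be a nowhere
dense closed subset of $D$ containing its singular locus. There is an exact
Gysin sequence
\[
H^1(D-Z,M)\to H^3(X-Z,M)\to H^3(X-D,M)\to H^2(D-Z,M),
\]
natural in $M$ and compatible with enlarging $Z$. For $M=\QZ$, the last
arrow induces, up to sign, the residue maps at the generic points of $D$.
\end{enumerate}
\end{notas}

\begin{lemma}
\label{lemma:cone}
If $Z\subset X$ is closed of codimension at least $2$, the composite map
\[
H^3(X-Z,\QQ)\to H^3(X-Z,\QZ)\to H^3(K,\QZ)
\]
is zero.
\end{lemma}

\begin{proof}
The inverse image of $X-Z$ in $W$ is of the form $W-Y$, with $Y$ closed of
codimension at least $2$. Choose a point $o\notin Y$, and let $\Sigma$ be the
Zariski closure of the union of the lines joining $o$ to the points of $Y$.
Then $\Sigma\neq W$, so $\Omega=W-\bigcup_{g\in G}g\Sigma$ is a dense
$G$-stable open subset of $W-Y$. The segment from a point of $\Omega$ to $o$
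does not meet $Y$. Hence the inclusion $\Omega\to W-Y$ is homotopic to a
constant map, and every class in $H^3(X-Z,\QQ)$ pulls back to zero on
$\Omega$. As $H^3(\Omega/G,\QQ)$ injects into $H^3(\Omega,\QQ)$, the class
vanishes on the dense open subset $\Omega/G$ of $X$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:main} (i)]
Let $\alpha\in H^3\nr(K,\QZ)$. Represent it by a class on $X-D$ for some
divisor $D$, and choose $Z$ as in (c). The image of this class in
$H^2(D-Z,\QZ)$ vanishes at the generic points of $D$. By (b), it is zero
once $Z$ has been enlarged. So $\alpha$ comes from a class
$\alpha'\in H^3(X-Z,\QZ)$. In the commutative square of boundary maps and
changes of coefficients
\[
\begin{CD}
H^3(X-Z,\QQ)@>>>H^4_Z(X,\QQ)\\
@VVV@VVV\\
H^3(X-Z,\QZ)@>>>H^4_Z(X,\QZ)
\end{CD}
\]
the top arrow is onto because $H^4(X,\QQ)=0$, and the right arrow is onto by
(a). We may therefore subtract from $\alpha'$ the image of a rational class
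so as to make its boundary zero. The difference extends to an element of
$H^3(X,\QZ)=H^3(G,\QZ)$. By lemma \ref{lemma:cone}, the inflation of this
element is $\alpha$.
\end{proof}

\begin{prop}
\label{prop:cycles}
If $\gamma\in H^3(G,\QZ)$ is negligible, then $\beta\gamma\in H^4(X,\ZZ)$ is an
integral combination of classes of subvarieties of codimension $2$.
\end{prop}

\begin{proof}
The class $\gamma$ vanishes on $X-D$ for some divisor $D$. With $Z$ as in (c),
its restriction to $X-Z$ is the image of some $\chi\in H^1(D-Z,\QZ)$. By
Kummer theory, at the generic point of a component of $D$ the class $\chi$
is given by an $n$-th root of a rational function $f$. After enlarging $Z$,
the function $f$ is invertible on the corresponding component of $D-Z$, and
there $\chi$ is the reduction of $\frac1nf^*e$, where $e$ generates
$H^1(\CC^*,\ZZ)$. Thus $\chi$ lifts to $H^1(D-Z,\QQ)$, and
$\gamma_{|X-Z}$ lifts to $H^3(X-Z,\QQ)$. It follows that $\beta\gamma$ vanishes
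on $X-Z$, and (a) applies.
\end{proof}

\subsection{Reduction to linear subspaces}
\label{subsection:linear}

A representation $V$ of $G$ defines a vector bundle $(U\times V)/G$ on $X$,
whose Chern classes are those of $V$. We need one textbook formula
\cite[example 15.3.1]{fulton}: if $Z$ is a subvariety of codimension $2$ of a
smooth quasi-projective variety, and if $\mathscr E_\bullet$ is a finite
resolution of $\mathscr O_Z$ by vector bundles, then
\begin{equation}
\label{equ:ctwo}
c_2\Bigl(\sum_i(-1)^i\mathscr E_i\Bigr)=-[Z].
\end{equation}

\begin{lemma}
\label{lemma:syzygy}
The class of a subvariety $Z\subset X$ of codimension $2$ is congruent,
modulo $\beta P(G)$, to an integral combination of classes $c_2(V)$, where
the $V$ are irreducible representations of $G$.
\end{lemma}

\begin{proof}
Let $S=\CC[W][z]$, with $G$ fixing the variable $z$. Let $J\subset S$ be the
homogenization of the ideal of the inverse image of $Z$ in $U$. The minimal
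graded free resolution of $S/J$ can be built equivariantly: to cover a graded
module $M$, take as space of generators a graded $G$-stable complement of
$S_+M$ in $M$. Its terms are then of the form $S\otimes V_i$, for
representations $V_i$ of $G$, and it is finite by Hilbert's syzygy theorem.
Setting $z=1$ is an exact operation on graded modules. After doing so, we
restrict to $U$ and descend to $X$. This gives a resolution of
$\mathscr O_Z$ by the bundles $(U\times V_i)/G$. By \eqref{equ:ctwo},
\[
[Z]=-c_2\Bigl(\sum_i(-1)^iV_i\Bigr).
\]
By the Whitney formula, $c_2$ is additive modulo the products
$c_1(V)c_1(V')=c_1(\det V)c_1(\det V')$, and these lie in $\beta P(G)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lemma:vandermonde}
If an irreducible representation $V$ of $G$ is induced from a character of a
subgroup, then $c_2(V)\in C(G)$.
\end{lemma}

\begin{proof}
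Let $m=|G|$ and $n=\dim V$; we may assume that $n\geq2$. In a suitable basis of
$V$, each element of $G$ permutes the coordinates and multiplies them by $m$-th
roots of unity. Choose an equivariant linear surjection
$(x_1,\dots,x_n):W\to V$. The maps
\[
s_k=(x_1^{1+km},\dots,x_n^{1+km}):W\to V,\qquad 0\leq k\leq n-2,
\]
are equivariant, so they define $n-1$ sections of $(U\times V)/G$.

The group $G$ permutes the hyperplanes of $W$ with equations
\[
x_i=0\qquad\text{or}\qquad x_i=\zeta x_j\quad(i\neq j,\ \zeta^m=1).
\]
Let $Y$ be the union of the intersections of two distinct such hyperplanes.
A point outside $Y$ lies on at most one of them. So there is a set
$I\subset\{1,\dots,n\}$ with $n-1$ elements such that, at this point, the
numbers $x_i^m$ for $i\in I$ are non-zero and pairwise distinct. The
corresponding minor of $(s_0,\dots,s_{n-2})$ is
\[
\prod_{i\in I}x_i\prod_{\substack{i,j\in I\\ i<j}}(x_j^m-x_i^m)\neq0.
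\]
Outside $Z=(Y\cap U)/G$, our bundle is therefore an extension of a line bundle
by a trivial bundle, and $c_2(V)$ vanishes on $X-Z$. By (a), $c_2(V)$ is an
integral combination of the classes of the components of $Z$.

Each component is the image $Z_E$ of $E\cap U$, for some linear subspace
$E\subset W$ of codimension $2$. Let $H$ be the stabilizer of $E$ in $G$. The
projection $W\to W/E$ defines a section of the bundle $(U\times W/E)/H$ on
$U/H$, which vanishes transversally along $(E\cap U)/H$. Hence this
subvariety has class $c_2(W/E)$ in $H^4(U/H,\ZZ)=H^4(H,\ZZ)$. The finite
covering $U/H\to X$ maps it birationally onto $Z_E$, and push-forward along
this covering is the corestriction. We get
\[
[Z_E]=\Cores_H^Gc_2(W/E)\in C(G).\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:pgroup}
If $G$ is a $p$-group, then $\beta H^3\negl(G,\QZ)\subset C(G)$ and
$2C(G)\subset\beta P(G)$.
\end{prop}

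\begin{proof}
Every irreducible representation of a $p$-group is induced from a character
\cite[\S8.5, theorem 16]{serre}. The first inclusion thus follows from
proposition \ref{prop:cycles} and lemmas \ref{lemma:syzygy} and
\ref{lemma:vandermonde}. For the same reason, a representation $N$ of
dimension two of a subgroup $H$ splits as a sum of characters
$\chi\oplus\psi$ on some subgroup $H'$ of index $1$ or $2$ in $H$. Then
\[
[H:H']\,\Cores_H^Gc_2(N)=\Cores_{H'}^G\bigl(c_1(\chi)c_1(\psi)\bigr)
\in\beta P(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:main} (ii)]
For each prime $p$, let $G_p$ be a Sylow $p$-subgroup of $G$. If $\gamma$ is
negligible, so is its restriction to $G_p$, because $K\subset L^{G_p}$. We have
$[G:G_p]\gamma=\Cores^G_{G_p}\Res^G_{G_p}\gamma$, and the indices $[G:G_p]$
have no common factor. Therefore
\begin{equation}
\label{equ:sylow}
H^3\negl(G,\QZ)\subset\sum_p\Cores_{G_p}^GH^3\negl(G_p,\QZ).
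\end{equation}
Corestriction sends $P(G_p)$ into $P(G)$, so proposition \ref{prop:pgroup}
gives $2H^3\negl(G,\QZ)\subset P(G)$.

The other two inclusions are formal, and we check them for an arbitrary
faithful $W$. A character $\chi$ of a subgroup $H$ vanishes in $H^1(H,L^*)$ by
Hilbert's theorem 90. Hence $\chi\cup\beta\psi$ vanishes in $H^3(H,L^*)$, and
its corestriction vanishes in $H^3(G,L^*)$. This shows that
$P(G)\subset H^3\perm(G,\QZ)$. Finally, the composite map
\[
H^3(G,\QZ)\xrightarrow{\Inf}H^3(K,\QZ)\to H^3(K,\overline K{}^*)
\]
factors through $H^3(G,L^*)$. Its second arrow is injective, since the
quotient of $\overline K{}^*$ by the roots of unity is uniquely divisible. Thus
$H^3\perm(G,\QZ)\subset H^3\negl(G,\QZ)$.
\end{proof}

\subsection{Residues}

Here $W$ is any faithful representation. For a field $F\supset\CC$, the
absolute Galois group of $F((t))$ is $\Gamma_F\times\Zhat$, where
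$1\in\Zhat$ multiplies $t^{1/n}$ by $e^{2\pi i/n}$. Up to a sign convention,
which plays no part here, the residue map $\partial_t$ is the map $r$ of
section \ref{section:definitions} (see \cite[part I, \S\S6--7]{gms}). A
continuous homomorphism $\phi:\Gamma_F\times\Zhat\to G$ has the form
$(\sigma,k)\mapsto\pi(\sigma)g^k$, where $\pi$ maps $\Gamma_F$ onto a subgroup
$H$ and $g\in Z_G(H)$. The naturality of $r$ gives
\begin{equation}
\label{equ:residue}
\partial_t(\phi^*\gamma)=\pi^*(\partial_{H,g}\gamma)
\qquad\text{for all }\gamma\in H^3(G,\QZ).
\end{equation}

\begin{proof}[Proof of theorem \ref{theo:main} (iii)]
Let $\gamma\in H^3\nr(G,\QZ)$ and let $A\supset\CC$ be a discrete valuation
ring with fraction field $K$. The completion of $K$ at $A$ is isomorphic to
$\kappa_A((t))$ over $\CC$. Formula \eqref{equ:residue}, applied to
$\Gamma_{\kappa_A((t))}\to\Gamma_K\to G$, shows that
$\partial_A(\Inf\gamma)=0$.

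Conversely, assume that $\Inf\gamma$ is unramified. Let $H$ be a subgroup
of $G$ and let $g\in Z_G(H)$ have order $n$. Put $\zeta=e^{2\pi i/n}$ and
$F=L^H$, and let $s$ be an indeterminate, with $t=s^n$. Define an embedding
$\iota:L\to L(s)$ over $\CC$ by
\[
\iota(x)=s^jx\quad\text{for every linear form $x$ on $W$ with }
gx=\zeta^jx,\quad 0\leq j<n.
\]
Let $H$ act on $L(s)$ fixing $s$, and let $\tau$ be the $L$-automorphism
$s\mapsto\zeta s$. Since $H$ preserves the eigenspaces of $g$, we have
$h\circ\iota=\iota\circ h$ for $h\in H$; moreover
$\tau\circ\iota=\iota\circ g$. Hence $\iota(K)\subset F(t)$, and the
homomorphism $\Gamma_F\times\Zhat\to G$ defined by $K\to F((t))$ is
$(\sigma,k)\mapsto\pi(\sigma)g^k$, where $\pi$ is the projection
$\Gamma_F\to\Gal(L/F)=H$. The image of $\Inf\gamma$ in $H^3(F(t),\QZ)$ is
unramified, so \eqref{equ:residue} yields $\pi^*(\partial_{H,g}\gamma)=0$.

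It remains to see that $\pi^*$ is injective on $H^2(H,\QZ)$. Its composite
with the map $H^2(F,\QZ)\to\Br F$ is
\[
H^2(H,\QZ)\xrightarrow{\ \sim\ }H^2(H,\CC^*)\to H^2(H,L^*)\to\Br F.
\]
The middle arrow is injective because $L^*/\CC^*$, the group of divisors of
$W$, is a permutation module and so has trivial $H^1$. The last arrow is
injective by Hilbert's theorem 90. Therefore $\partial_{H,g}\gamma=0$, and the
proof of theorem \ref{theo:main} is complete.
\end{proof}

\section{The prime $2$}
\label{section:two}

The same arguments describe the kernel of inflation without inverting $2$.

\begin{prop}
\label{prop:exact}
For every finite group $G$ one has $\beta H^3\negl(G,\QZ)=C(G)$. Hence
\[
H^3\nr(G,\QZ)/\beta^{-1}C(G)\xrightarrow{\ \sim\ }H^3\nr(\CC(W)^G,\QZ).
\]
\end{prop}

\begin{proof}
The inclusion $\beta H^3\negl(G,\QZ)\subset C(G)$ follows from
\eqref{equ:sylow} and proposition \ref{prop:pgroup}. Conversely, take
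$W=\CC[G]^{\oplus3}$ and suppose that $\beta\gamma=\Cores_H^Gc_2(N)$ with
$\dim N=2$. Then $N\cong W/E$ for some $H$-stable subspace $E$. As above,
$c_2(N)$ is the class of $(E\cap U)/H$, so $\beta\gamma$ vanishes outside the
image $Z$ of this subvariety in $X$. Thus $\gamma_{|X-Z}$ lifts to
$H^3(X-Z,\QQ)$, and $\gamma$ is negligible by lemma \ref{lemma:cone}.
\end{proof}

\begin{exam}
Saltman \cite{saltman:negligible} showed that a negligible class need not be
permutation negligible. One can see on the quaternion group $G$ of order
$8$ that the factor $2$ in theorem \ref{theo:main} (ii) is needed. Its
irreducible representation $N$ of dimension two gives a free action on the
sphere $S^3$, so $H^4(G,\ZZ)$ is cyclic of order $8$, generated by $c_2(N)$. By
proposition \ref{prop:exact}, all of $H^3(G,\QZ)$ is negligible. But every
character of a subgroup of $G$ has order dividing $4$, so $P(G)$ is killed
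by $4$.
\end{exam}

\end{document}
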